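\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\seq}{\mathrm{seq}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\sect}[1]{\vspace{.25in}\noindent\textbf{#1}\par\nopagebreak\vspace{.15in}}
\newcommand{\subsect}[1]{\vspace{.15in}\noindent\emph{#1}\par\nopagebreak\vspace{.1in}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Growth Diagrams, Sweeps, and the BWX Map $\phi^*$ on Arbitrary Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The map $\phi^*$ of Backelin, West, and Xin removes the occurrences of $k\ldots1$ from a rook placement by shifting them one at a time, in lexicographic order. Bloom and Saracino showed that it is computed by a modified growth diagram. We lift three restrictions from their theorem: the entries may be arbitrary nonnegative integers, the minimal rectangles containing an occurrence may be treated in any order, and $k$ may increase from square to square. The diagram also gives the exact number of shifts made at each square. It follows that the entire Backelin-West-Xin bijection, from fillings avoiding $1\ldots k$ to fillings avoiding $k\ldots1$, is computed by one modified growth diagram. We determine exactly which occurrences in a minimal rectangle may be shifted, and we show that the theorem cannot extend to skew boards. For those boards we prove instead, by an algebraic argument, the skew shape conjecture stated by Jel\'{\i}nek and Karpilovskij.
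\end{abstract}

\sect{1. Introduction}

Write $S_n(\tau)$ for the set of permutations of length $n$ that avoid the pattern $\tau$. Backelin, West, and Xin [1] proved that $|S_n(\tau)|$ does not change when a prefix $1\ldots k$ of $\tau$ is replaced by $k\ldots1$. Their proof rests on a map $\phi$ on rook placements on Ferrers boards, which shifts the lexicographically first occurrence of $k\ldots1$ into an occurrence of $(k-1)\ldots1k$. Iterating $\phi$ until no occurrence is left gives the map $\phi^*$. Their bijection from placements avoiding $1\ldots k$ to placements avoiding $k\ldots1$ is a composition of $k-1$ maps of this kind, for patterns of lengths $2,\ldots,k$, on nested boards. De Mier [6] extended these maps to fillings by nonnegative integers.

Bousquet-M\'elou and Steingr\'{\i}msson [4] proved that, on full rook placements, $\phi^*$ commutes with inverses. They deduced this from a difficult local result, that $\phi$ commutes with its mirror image $\psi$ whenever the two select different occurrences, and they asked for a description that would make both results clear. Krattenthaler [13] asked how the bijection of [1] is related to growth diagrams. Bloom and Saracino [2] then found a modification $GDA_k$ of Fomin's growth diagram algorithm [9] such that
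\begin{equation}\label{BS}
\seq_k(P,F)=\seq(\phi^*(P),F)
\end{equation}
for every rook placement $P$ on a Ferrers board $F$. Here $\seq_k$ and $\seq$ are the sequences of partitions that the modified and ordinary algorithms produce on the border of $F$. Recently Dobner [7] gave an integer version of the modified rule, for fillings that avoid $(k-1)\ldots1k$, and used it to construct an RSK correspondence for cylindric tableaux. A related rule appears in work of Elizalde [8].

We prove (\ref{BS}) for all fillings, with no avoidance hypothesis, for every order of treating the minimal rectangles that contain an occurrence, and with $k$ replaced by any weakly increasing function on the board. The amount by which the modified rule departs from the ordinary one at a square turns out to be the number of shifts made there. The freedom of order explains the local commutation theorem of [4] and extends it to a distributive lattice of fillings. The freedom in $k$ lets one modified diagram compute the whole bijection of [1] and [6].

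The extension to fillings does not follow by applying (\ref{BS}) to a standardization, because $\phi^*$ does not commute with standardization. For $k=3$, the filling whose three columns have markers in rows $4\,|\,3\,|\,12$ is sent to $3\,|\,1\,|\,24$, while $\phi^*(4312)=3142$.

Section 2 collects background. Section 3 states the Main Theorem, derives it from a Main Lemma, and draws its consequences. Section 4 supplies two tools, and Section 5 uses them to prove the Main Lemma. The last two sections concern the limits of the theorem. In Section 6 we ask which other occurrences may be shifted; the answer is complete for minimal rectangles and only partial for the others. In Section 7 we show that there is no analogue of $\phi^*$ commuting with reflection on skew boards, and we prove the inequality conjectured for those boards in [12].

\sect{2. Background}

\subsect{2.1. Insertion tableaux}

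Let $w$ be a word with distinct letters, and let $\ins(w)$ be its Robinson-Schensted insertion tableau. For a letter $z$ of $w$, let $\beta(z)$ be the length of the longest decreasing subsequence of $w$ that starts at $z$. We use three standard facts (see [10]).
\begin{itemize}
\item[(R1)] The tableau $\ins(uv)$ depends only on $\ins(u)$ and $\ins(v)$.
\item[(R2)] Deleting from $w$ all letters larger than $y$ deletes those letters from $\ins(w)$.
\item[(R3)] One obtains $\ins(w)$ by column-inserting the letters of $w$ from right to left. A letter $z$ entering the first column bumps the smallest entry larger than $z$, or is appended if there is none, and it lands in position $\beta(z)$. The tableau is determined by the final first column and the sequence of letters bumped from that column.
\end{itemize}

\subsect{2.2. Ferrers boards, fillings, and $\phi^*$}

The square $(i,j)$ lies in column $i$ from the left and row $j$ from the bottom. Squares are partially ordered coordinatewise. For $c=(a,b)$, let $R(c)=R(a,b)$ be the rectangle of all squares $\le c$. A \emph{Ferrers board} is a finite set $F$ of squares such that $R(c)\subseteq F$ whenever $c\in F$. A \emph{filling} $P$ assigns a nonnegative integer $P(c)$ to each $c\in F$, which we picture as $P(c)$ markers in $c$. A rook placement is a filling whose row and column sums are at most 1. Reflection in the main diagonal is denoted by a superscript $t$.

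A \emph{$k$-chain} of $P$, or occurrence of $k\ldots1$, is a sequence $D$ of occupied squares $D_i=(x_i,y_i)$ with $x_1<\dots<x_k$ and $y_1>\dots>y_k$, whose \emph{apex} $(x_k,y_1)$ belongs to $F$. Let $k\ge2$. To \emph{shift} $D$ is to remove one marker from each $D_i$, add one to each square
$$E_i=(x_i,y_{i+1})\qquad(1\le i<k),$$
and add one to the apex. We call the result $P_D$. It has the same row and column sums as $P$.

\begin{lemma}\label{lowest}
Suppose $R(c)$ contains a $k$-chain but no $(k+1)$-chain. Let $A_i$ be the set of $i$th squares of the $k$-chains in $R(c)$. The sets $A_i$ are disjoint, each is totally ordered, and their least elements $L_i$ form a $k$-chain.
\end{lemma}

\begin{proof}
If two of the sets met, or if one contained two incomparable squares, we could splice two $k$-chains into a longer chain. Some square of $A_{i+1}$ lies in a lower row than $L_i$, so $L_{i+1}$ does too. Some square of $A_i$ lies in a column to the left of $L_{i+1}$, so $L_i$ does too.
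\end{proof}

We call $L$ the \emph{lowest} $k$-chain in $R(c)$. A square $c$ is \emph{$k$-critical} if it is minimal among the squares whose rectangles contain a $k$-chain. In that case every $k$-chain in $R(c)$ has apex $c$, and so $R(c)$ contains no $(k+1)$-chain. The \emph{shift at $c$} is then the shift of the lowest $k$-chain in $R(c)$, and its result is written $P^c$.

The map $\phi$ of [1] and [6] shifts the first $k$-chain in lexicographic order, where squares are compared first by row and then by column. Its mirror image is $\psi(P)=\phi(P^t)^t$.

\begin{lemma}\label{lex}
The map $\phi$ is the shift at the $k$-critical square in the lowest row, and $\psi$ is the shift at the $k$-critical square in the leftmost column.
\end{lemma}

\begin{proof}
Let $D$ be the first $k$-chain, with apex $c=(a,b)$. No $k$-chain starts below row $b$, so $R(c)$ contains no $(k+1)$-chain. Its lowest $k$-chain $L$ satisfies $L_i\le D_i$ for all $i$, and therefore $L=D$. Hence every $k$-chain in $R(c)$ starts in row $b$ and ends in column $a$, so $c$ is critical. The statement about $\psi$ follows by reflection.
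\end{proof}

\subsect{2.3. Growth diagrams}

Let $[x,y]$ denote the vertex at the northeast corner of square $(x,y)$; we allow $x=0$ and $y=0$. The \emph{border} of $F$ consists of the vertices $[x,y]$ of $F$ with $(x+1,y+1)\notin F$. Let $\sh_P[x,y]$ be the RSK shape of the restriction of $P$ to $R(x,y)$. By Greene's theorem [11], the sum of its first $j$ parts is the largest number of markers in $R(x,y)$ that can be chosen without forming a $(j+1)$-chain. Its number of parts is the length of the longest chain in $R(x,y)$.

These shapes are empty on the axes and obey a local rule ([13, Section 4.1]; see also [7, Section 3]). Suppose a square has entry $m$, and has shapes $\kappa,\mu,\nu,\rho$ at its southwest, northwest, southeast, and northeast vertices. Then
\begin{equation}\label{rule}
\begin{aligned}
\rho_1&=m+\max(\mu_1,\nu_1),\\
\rho_{j+1}&=\max(\mu_{j+1},\nu_{j+1})+\min(\mu_j,\nu_j)-\kappa_j\qquad(j\ge1).
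\end{aligned}
\end{equation}
Let $\seq(P,F)$ be the sequence of shapes on the border of $F$. Since (\ref{rule}) can be solved for $m$ and $\kappa$, this sequence determines $P$. We write $e_j$ for the $j$th unit vector, so that adding $e_j$ to a partition increases its $j$th part by 1.

\sect{3. The Main Theorem}

A \emph{bound} on $F$ is a function $K:F\to\{2,3,\ldots\}$ that weakly increases along rows and columns. Given a filling $P$ and a bound $K$, the algorithm $GDA_K$ assigns a partition $\Lambda[x,y]$ to each vertex. It starts with $\emptyset$ on the axes and uses the following rule.

\begin{quote}
At a square $c$ with $K(c)=k=d+1$, apply (\ref{rule}). Then delete the $k$th part of $\rho$ and add it to the first part.
\end{quote}

\noindent By induction, $\kappa,\mu,\nu$ have at most $d$ parts, and both $\mu/\kappa$ and $\nu/\kappa$ are horizontal strips. The same then holds for $\rho$, $\rho/\mu$, and $\rho/\nu$. The part that is moved is
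$$W(c)=\min(\mu_d,\nu_d)-\kappa_d\ \ge0,$$
and we call it the \emph{overflow} of $P$ at $c$. Let $\seq_K(P,F)$ be the sequence of partitions $\Lambda$ on the border.

When $K$ is the constant $k$ we write $\seq_k$. For rook placements this is the algorithm $GDA_k$ of [2]. For fillings it is Dobner's $d$-RSK rule [7], without his requirement that $m=0$ or $\kappa_d=0$.

\begin{definition}
A \emph{sweep} of $P$ maintains a filling $Q$ and a Ferrers board $G\subseteq F$ of finished squares, starting from $Q=P$ and $G=\emptyset$. A square $c\in F\setminus G$ is \emph{available} if $G\cup\{c\}$ is a Ferrers board. At each step we choose any available square $c$. If $R(c)$ contains a $K(c)$-chain of $Q$, we shift the lowest one. Otherwise we add $c$ to $G$. The sweep ends when $G=F$.
\end{definition}

We will see that $c$ is $K(c)$-critical whenever a shift is called for, so the lowest chain exists.

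\begin{maintheorem}
Let $P$ be any filling of a Ferrers board $F$, and let $K$ be any bound. Every sweep of $P$ ends, after making exactly $W(c)$ shifts at each square $c$. All sweeps end with the same filling $\phi_K^*(P)$, and
$$\seq_K(P,F)=\seq(\phi_K^*(P),F).$$
\end{maintheorem}

\begin{example}
Take $K=3$ on the $4\times4$ board. Below are a filling $P$, the partitions that $GDA_3$ assigns to the northeast vertices of the squares, and the filling $\phi_K^*(P)$.
$$
\begin{array}{|cccc|}\hline 2&0&0&0\\0&2&0&0\\0&0&1&0\\0&0&1&1\\ \hline\end{array}
\qquad
\begin{array}{|cccc|}\hline 2&22&42&43\\ \emptyset&2&22&32\\ \emptyset&\emptyset&2&21\\ \emptyset&\emptyset&1&2\\ \hline\end{array}
\qquad
\begin{array}{|cccc|}\hline 0&0&2&0\\1&0&0&1\\1&0&0&0\\0&2&0&0\\ \hline\end{array}
$$
The nonzero overflows are $W(3,4)=2$ and $W(4,3)=1$. The shift at $(4,3)$ can be made before, between, or after the two shifts at $(3,4)$. It uses a different chain in each case, but the outcome is always the filling on the right. The ordinary growth diagram of that filling has the shapes $2,22,42,43,32,21,2$ along its top and right sides.
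\end{example}

The proof rests on the following description of a single shift, which is proved in Section 5.

\begin{mainlemma}
Let $c=(a,b)$ be $k$-critical for a filling $Q$. Then $\sh_{Q^c}$ and $\sh_Q$ agree at $[x,b]$ for $x<a$ and at $[a,y]$ for $y<b$, and
$$\sh_{Q^c}[a-1,b-1]=\sh_Q[a-1,b-1]+e_{k-1}.$$
\end{mainlemma}

\begin{proof}[Proof of the Main Theorem]
Let $\Lambda$ and $W$ be computed once, from $P$. At any stage of a sweep, let $n(c)$ be the number of shifts made so far at $c$. Call a vertex $[x,y]$ of $F$ \emph{exposed} if $R(x,y)\subseteq G$ and $(x+1,y+1)\notin G$. We claim that the following hold at every stage.
\begin{itemize}
\item[(i)] $Q(c)=P(c)+n(c)$ for $c\in F\setminus G$.
\item[(ii)] $n(c)\le W(c)$, with equality for $c\in G$.
\item[(iii)] If $[x,y]$ is exposed and $c=(x+1,y+1)$, then
$$\sh_Q[x,y]=\Lambda[x,y]+n(c)\,e_{K(c)-1},$$
where the last term is zero if $c\notin F$.
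\end{itemize}
They hold at the start, when the exposed vertices are those on the axes.

Suppose they hold, and that the available square $c=(a,b)$ is chosen. Put $k=K(c)=d+1$. Let $\kappa,\mu,\nu$ be the values of $\Lambda$ at the southwest, northwest, and southeast vertices of $c$. These three vertices are exposed, and the squares $(a,b+1)$ and $(a+1,b)$ have never been available. By (iii), the values of $\sh_Q$ at the three vertices are $\kappa+n(c)e_d$, $\mu$, and $\nu$. Since $\mu$ and $\nu$ have at most $d$ parts, neither $R(a-1,b)$ nor $R(a,b-1)$ contains a $k$-chain of $Q$. Moreover, (i) and (\ref{rule}) give
\begin{equation}\label{key}
\sh_Q[a,b]=\Lambda[a,b]+\big(W(c)-n(c)\big)(e_k-e_1).
\end{equation}

If $n(c)=W(c)$, this shape has at most $d$ parts, so $c$ is added to $G$. The only newly exposed vertex is $[a,b]$, and (\ref{key}) gives (iii) there.

If $n(c)<W(c)$, the shape has $k$ parts, so $c$ is $k$-critical and we shift at $c$. This changes entries only in $R(c)\subseteq G\cup\{c\}$, and it raises $Q(c)$ by 1. Thus (i) and (ii) persist. The only exposed vertex $[x,y]$ with $x<a$ and $y<b$ is $[a-1,b-1]$, where the Main Lemma gives (iii). Every other exposed vertex has either $x\ge a$ and $y<b$, or $x<a$ and $y\ge b$. In the first case, (\ref{rule}) computes $\sh_Q[x,y]$ from the shapes at the vertices $[a,j]$ with $j<b$ and from entries to the right of column $a$. None of these has changed. The second case is symmetric. This proves the claim.

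By (ii), the sweep ends, and it ends with $n=W$. At that stage the exposed vertices form the border of $F$, so (iii) says that $\seq(Q,F)=\seq_K(P,F)$. This determines $Q$.
\end{proof}

Since the reflection of a sweep is a sweep, we obtain the following at once.

\begin{corollary}\label{reflect}
For every filling $P$ and bound $K$, we have $\phi^*_{K^t}(P^t)=\phi_K^*(P)^t$.
\end{corollary}

For a constant bound there is no need to keep track of $G$. We first record what can be recovered from $\seq_k$. From now on $W_P$ denotes the overflow of $P$ for the constant bound $k$.

\begin{lemma}\label{back}
Suppose $\seq_k(P,F)=\seq_k(Q,F)$, and let $z$ be maximal among the squares at which $P$ and $Q$ differ. Then $P(z)+W_P(z)=Q(z)+W_Q(z)$.
\end{lemma}

\begin{proof}
At any square, the sum of the entry $m$ and the overflow is $\rho_1-\max(\mu_1,\nu_1)$. So $m,\mu,\nu,\rho$ determine the overflow, and then they determine $\kappa$. Working inward from the border, we find that the two diagrams agree at the southwest vertex of every square $>z$. Hence they have the same $\mu,\nu,\rho$ at $z$.
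\end{proof}

\begin{theorem}\label{constant}
Fix $k\ge2$, and let $P$ be any filling of $F$.
\begin{itemize}
\item[(a)] The $k$-critical squares of $P$ are the minimal squares in the support of $W_P$. The shift at such a square $c$ lowers the overflow at $c$ by 1, and changes neither the other overflows nor $\seq_k$.
\item[(b)] Every maximal sequence of shifts at $k$-critical squares has length $\sum_cW_P(c)$ and ends at $\phi^*(P)$. Moreover $\seq_k(P,F)=\seq(\phi^*(P),F)$.
\item[(c)] The fillings that can be reached from $P$ by such shifts, ordered by reachability, form a distributive lattice. It is the lattice of order ideals of the poset obtained from $F$ by replacing each square $c$ with a totally ordered set of $W_P(c)$ elements.
\end{itemize}
\end{theorem}

\begin{proof}
If $R(c)$ contains no $k$-chain, then (\ref{rule}) never produces a $k$th part there, so $W_P$ vanishes on $R(c)$. Conversely, if $W_P$ vanishes on $R(c)$, then $\sh_P=\Lambda$ there, so $R(c)$ contains no $k$-chain. This identifies the critical squares.

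Let $c$ be critical. A sweep of $P$ may finish all the squares $<c$, which requires no shifts, and then shift at $c$. By the Main Lemma, a sweep of $P^c$ reaches the same pair $(Q,G)$ with no shifts at all. Continue the two sweeps in the same way. The Main Theorem then gives the rest of (a).

By (a), a maximal sequence has the stated length and ends at a filling $Q$ with $W_Q=0$. Thus $\seq(Q,F)=\seq_k(Q,F)=\seq_k(P,F)$, and $Q$ does not depend on the sequence. By Lemma \ref{lex}, iterating $\phi$ is one such sequence. This proves (b).

Finally, (a) identifies sequences of shifts with initial segments of linear extensions of the poset in (c). By Lemma \ref{back}, a filling is determined by $\seq_k$ and its overflow. So the filling reached determines, and is determined by, the order ideal used.
\end{proof}

For rook placements, the equation in (b) is (\ref{BS}). For fillings that avoid $(k-1)\ldots1k$, it shows that Dobner's correspondence is de Mier's bijection followed by the ordinary RSK correspondence. We also recover the local commutation theorem of [4], now for all fillings. Indeed, $\phi$ acts at the first square of the support of $W_P$ in row-by-row order, and $\psi$ acts at the first in column-by-column order. If these squares differ, neither shift affects the square chosen by the other, so $\phi(\psi(P))=\psi(\phi(P))$ by (c).

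We turn to the whole bijection $B$ of [1] and [6]. Let $P$ avoid $1\ldots k$, meaning that no $k$ occupied squares increase strictly in both coordinates. Let $h(c)$ be the length of the longest such increasing sequence strictly northeast of $c$, and put $F_j=\{c\in F:h(c)\ge k-j\}$. These are Ferrers boards with $F_2\subseteq\dots\subseteq F_k=F$. One obtains $B(P)$ by applying $\phi^*$, for the pattern $j\ldots1$, to the board $F_j$, for $j=2,\ldots,k$ in turn. It does not matter whether $F_j$ is computed from $P$ or from the current filling: earlier stages change entries only in $F_j$, and membership in $F_j$ can always be witnessed by squares outside $F_j$.

\begin{corollary}\label{whole}
If $P$ avoids $1\ldots k$ and $K(c)=\max(2,k-h(c))$, then
$$\seq(B(P),F)=\seq_K(P,F).$$
\end{corollary}

\begin{proof}
The function $K$ is a bound, and $F_j=\{c:K(c)\le j\}$. Consider a sweep that finishes $F_2$, then $F_3$, and so on. During the stage that finishes $F_j$, all shifts are at $j$-critical squares. At the end of that stage $F_j$ contains no $j$-chain, by (iii). By Theorem \ref{constant}(b), the stage applies $\phi^*$ to $F_j$. Hence $B(P)=\phi_K^*(P)$.
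\end{proof}

This places $B$ beside Krattenthaler's bijection [13] for rook placements. Both end by reversing the ordinary algorithm. His bijection starts from the conjugates of the partitions in $\seq(P,F)$, while $B$ starts from $\seq_K(P,F)$.

The overflow also controls the sum $\tr\,P$ of the diagonal entries.

\begin{corollary}
If $P=P^t$, then $\tr\,\phi^*(P)=\tr\,P+(1+(-1)^k)\,\tr\,W_P$. In particular, for odd $k$ the map $\phi^*$ preserves the number of fixed points of an involution.
\end{corollary}

\begin{proof}
Put $\alt(\lambda)=\lambda_1-\lambda_2+\lambda_3-\cdots$. At a diagonal square $c$ we have $\mu=\nu$, so (\ref{rule}) gives $\alt(\rho)=\alt(\kappa)+m$. Moving the overflow adds a further $(1+(-1)^k)W_P(c)$. Sum along the diagonal up to the border, once for the modified diagram of $P$ and once for the ordinary diagram of $\phi^*(P)$, which is symmetric by Corollary \ref{reflect}. The two sums agree by Theorem \ref{constant}(b).
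\end{proof}

\sect{4. Column Insertion and Standardization}

Our first tool is a form of the generalized Knuth transformation of Bloom and Saracino [2, Sections 5 and 6], who proved its invariance by means of pivots. We give a short proof by column insertion. The labels $\beta$ were used to describe $\phi$ in [4].

\begin{lemma}\label{word}
Let $w=u_1z_1u_2z_2\cdots u_dz_d$ have distinct letters, where the $z_i$ are letters and the $u_i$ are words. Suppose that $\beta\le d$ on $w$, that $\beta(z_i)=d+1-i$ for each $i$, and that no letter $z$ of $u_i$ has $\beta(z)=d+1-i$. Then
$$\ins(w)=\ins(z_1u_1z_2u_2\cdots z_du_d).$$
\end{lemma}

\begin{proof}
Column-insert both words from right to left. We claim that once $u_i$ has been inserted in each, the first columns are $C$ and $C\setminus\{z_i\}$ for some $C$ containing $z_i$, and the same letters have been bumped in the same order.

This relation holds for $i=d$ just before $u_d$ is inserted, with $C=\{z_d\}$. Suppose it holds just before $u_i$ is inserted. By (R3), $z_i$ occupies position $d+1-i$ of $C$, and no letter of $u_i$ bumps it. So each letter of $u_i$ bumps the same entry from both columns, or is appended to both, and the relation persists.

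If $i>1$, we next insert $z_{i-1}$ into $C$, and $z_i$ into $C\setminus\{z_i\}$. The letter $z_{i-1}$ lands in the position just after $z_i$. Hence both insertions bump the successor of $z_i$ in $C$, or both append if there is no successor. The new columns differ exactly by $z_{i-1}$, which gives the relation for $i-1$.

At the end, the first word is exhausted and it remains to insert $z_1$ into $C\setminus\{z_1\}$. Since $\beta\le d$, the letter $z_1$ is the last entry of $C$, so it is appended. The first columns now agree, and the lemma follows from (R3).
\end{proof}

Our second tool is the usual passage from fillings to rook placements. Given a filling $Q$ of a rectangle, split each column into a block of consecutive columns and each row into a block of consecutive rows. A \emph{standardization} of $Q$ is a rook placement $\sigma$ on the finer board with two properties. It has $Q(c)$ markers in the region of each square $c$, and its markers increase within each block of columns and within each block of rows. Empty rows and columns are allowed.

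Every filling has a standardization. Two markers of $\sigma$ form a decreasing pair exactly when their original squares form a 2-chain. By Greene's theorem, $\sh_\sigma$ therefore agrees with $\sh_Q$ at all vertices of the original board.

\sect{5. The Proof of the Main Lemma}

We may assume that the board is $R(c)$. Put $d=k-1$, let $L$ be the lowest $k$-chain, and let $Q^\circ$ be $Q^c$ without the new marker in $c$. It suffices to prove the assertions with $Q^\circ$ in place of $Q^c$.

Let $\sigma$ be a standardization of $Q$, and let $X_i$ be the leftmost marker of $\sigma$ in the region of $L_i$. Then $\sigma$ has no $(k+1)$-chain, and Lemma \ref{lowest} gives the following property.
\begin{quote}
$(*)$ The $i$th marker of any $k$-chain of $\sigma$ is $X_i$ or lies strictly northeast of $X_i$.
\end{quote}
Form $\sigma^\circ$ by replacing $X_1,\ldots,X_k$ with $Y_1,\ldots,Y_d$, where $Y_i$ is in the column of $X_i$ and the row of $X_{i+1}$.

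\vspace{.1in}
\noindent\emph{Step 1: $\sigma^\circ$ is a standardization of $Q^\circ$.} Let $Z$ be another marker of $\sigma^\circ$ in the same block of columns as $Y_i$. It is a marker of $\sigma$. If $Z$ is to the right of $X_i$, then it is above $X_i$, and so above $Y_i$. If $Z$ is to the left of $X_i$, then it is below $X_i$. Were it above $Y_i$, it could replace $X_i$ in the chain $X_1\ldots X_k$, contrary to $(*)$. So each block of columns is still increasing. The argument for blocks of rows is symmetric.

\vspace{.1in}
\noindent\emph{Step 2: the sides of a smaller rectangle.} On the finer board, let $p$ be the column of $X_k$, let $q$ be the row of $X_1$, and let $z_i$ be the row of $X_{i+1}$. Reading the rows of the markers in $R(p,q-1)$ from left to right, we get from $\sigma$ and $\sigma^\circ$ the words
$$u_0\,u_1z_1\cdots u_dz_d\qquad\text{and}\qquad u_0\,z_1u_1\cdots z_du_d.$$
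Here $u_0$ comes from the markers to the left of $X_1$, and $u_i$ comes from those between the columns of $X_i$ and $X_{i+1}$.

We check that Lemma \ref{word} applies to $w=u_1z_1\cdots u_dz_d$. Any decreasing subsequence of $w$ can be preceded by $X_1$, so $\beta\le d$. One that starts at $z_i$ can be preceded by $X_1\ldots X_i$, so $\beta(z_i)\le d+1-i$, and $z_i\ldots z_d$ shows that equality holds. If a letter $z$ of $u_i$ had $\beta(z)=d+1-i$, then $z<z_i$. So $X_1\ldots X_i$ followed by $z$ would begin a $k$-chain, contrary to $(*)$.

By Lemma \ref{word}, (R1), and (R2), the shapes $\sh_\sigma$ and $\sh_{\sigma^\circ}$ agree at $[p,y]$ for $y<q$. The construction and $(*)$ are invariant under reflection, so they also agree at $[x,q]$ for $x<p$.

\vspace{.1in}
\noindent\emph{Step 3: the first $d$ parts.} By $(*)$, $\sigma$ has no $k$-chain below row $q$, so $\lambda=\sh_\sigma[p,q-1]$ has at most $d$ parts. The shape $\sh_\sigma[p,q]$ has one more box and has $k$ parts, so it is $\lambda+e_k$. Row $q$ of $\sigma^\circ$ is empty, so $\sh_{\sigma^\circ}[p,q]=\lambda$. Thus the first $d$ parts of the two shapes agree on the whole border of $R(p,q)$.

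Outside $R(p,q)$ the two placements coincide. In (\ref{rule}), the first $d$ parts of $\rho$ depend only on $m$ and the first $d$ parts of $\kappa,\mu,\nu$. So the agreement spreads to every vertex $[x,y]$ with $x\ge p$ or $y\ge q$. By Step 1, the first $d$ parts of $\sh_Q$ and $\sh_{Q^\circ}$ agree on the border of $R(c)$.

\vspace{.1in}
\noindent\emph{Step 4: conclusion.} At a vertex of that border other than $[a,b]$, the two shapes have the same size, and $\sh_Q$ has at most $d$ parts because $c$ is critical. So the shapes are equal there, which is the first assertion.

At the square $c$, the diagrams of $Q$ and $Q^\circ$ now have the same $\mu$, $\nu$, and $\rho_2,\ldots,\rho_d$. By (\ref{rule}) they have the same $\kappa_1,\ldots,\kappa_{d-1}$. In both, $\kappa$ is contained in $\mu$ and so has at most $d$ parts. The shift removes $d-1$ markers from $R(a-1,b-1)$ and adds $d$. Hence $\kappa_d$ increases by 1, which is the second assertion. $\Box$

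\sect{6. Shifting Other Chains}

It is natural to ask whether the chains to be shifted could be chosen still more freely. Fix $k$, and call a $k$-chain $D$ of $P$ \emph{admissible} if $\phi^*(P_D)=\phi^*(P)$. By Theorem \ref{constant}, this is equivalent to $\seq_k(P_D,F)=\seq_k(P,F)$. For $k=2$ every chain is admissible, since $\seq_2$ depends only on the row and column sums. For $k\ge4$, the choice of the lowest chain at a critical square is forced.

\begin{theorem}\label{sharp}
Let $k\ge3$, and let $D$ be a $k$-chain of $P$ with apex $c$.
\begin{itemize}
\item[(a)] If $W_P(c)=0$, then $D$ is not admissible.
\item[(b)] Suppose $c$ is $k$-critical, with lowest chain $L$. If $k\ge4$, then $D$ is admissible if and only if $D=L$. If $k=3$, then $D$ is admissible if and only if either $D=L$, or $D_1=L_1$, $D_3=L_3$, and $L_2$ is strictly southwest of $D_2$.
\end{itemize}
\end{theorem}

\begin{proof}
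The square $c$ is maximal among those where $P$ and $P_D$ differ, and $P_D(c)=P(c)+1$. So (a) follows from Lemma \ref{back}.

For (b), we know that $L$ is admissible. Let $E_1,\ldots,E_{k-1}$ be the squares defined from $D$ in Subsection 2.2. We first describe an arbitrary $k$-chain $Z$ of $P_D$ in a rectangle $R(D_i)$.

The only squares of $R(D_i)$ that can be occupied in $P_D$ but not in $P$ are $E_{i-1}$ and $E_i$, when these exist. The first lies in the top row of $R(D_i)$, so it can occur in $Z$ only as $Z_1$. The second lies in the last column, so it can occur only as $Z_k$. If $Z_1=E_{i-1}$, replace it by $D_1\ldots D_{i-1}$. If $Z_k=E_i$, replace it by $D_{i+1}\ldots D_k$. The result is a chain of $P$ in $R(c)$ of length at least $k$. Since $c$ is critical, it has length exactly $k$ and apex $c$.

As $D_i<c$, some replacement was made. If only $Z_1$ was replaced, the length is $k+i-2$. Then $i=2$, and the chain ends weakly to the left of $D_2$, which is impossible. By symmetry, $Z_k$ was not the only square replaced. So both were replaced, and $2k-3=k$. We conclude that
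\begin{equation}\label{exception}
k=3,\qquad i=2,\qquad Z=E_1Z_2E_2,\qquad Z_2\in A_2.
\end{equation}

Now suppose $D\ne L$ is admissible, and let $\Delta=\{i:D_i\ne L_i\}$. Since $L_j\le D_j$ for all $j$, every square at which $P_D$ and $P_L$ differ is $\le D_i$ for some $i\in\Delta$. For $i\in\Delta$, the square $D_i$ is not in $L$, by Lemma \ref{lowest}, and so $P_D(D_i)<P_L(D_i)$. Thus $D_i$ is a maximal square of difference. By Lemma \ref{back}, $P_D$ has positive overflow at $D_i$, so $R(D_i)$ contains a $k$-chain $Z$ of $P_D$. By (\ref{exception}), $k=3$ and $\Delta=\{2\}$. Also $L_2\le Z_2$, and $Z_2$ is strictly southwest of $D_2$.

Conversely, suppose $k=3$ and $D$ has the exceptional form in (b). Then $E_1L_2E_2$ is a chain of $P_D$. By (\ref{exception}), $D_2$ is critical for $P_D$ and this is its lowest chain. Shifting it turns $P_D$ into $P_L$, so $D$ is admissible.
\end{proof}

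We do not classify the admissible chains whose apex has positive overflow but is not critical. Both outcomes occur there, as two examples with $k=3$ show. In $54321$ the square $(5,5)$ has overflow 1, and $\phi^*(54321)=21435$. The three chains with this apex lead instead to $31245$, $34125$, and $23145$. In $43521$, on the other hand, the chain $521$ is admissible although its apex is not critical, since $\phi^*(43521)=\phi^*(43215)=21435$.

Deleting the entry 4 from the last example leaves the pattern $3421$, in which the corresponding chain $421$ is not admissible: $\phi^*(3421)=2413$, while $\phi^*(3214)=2134$. So admissibility cannot be characterized by forbidding configurations of the other markers.

\sect{7. Skew Boards}

A \emph{skew board} is a difference $S=F\setminus G$ of two Ferrers boards. An occurrence of a pattern in a filling of $S$ is required to span a rectangle that lies in $S$. For $1\ldots k$ this requirement holds automatically.

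The Main Theorem fails on skew boards. Let $S$ be the $3\times3$ board without the squares $(1,1)$ and $(3,3)$, and take $k=2$. The full rook placements on $S$ are $321$, $231$, and $312$. The first contains two occurrences of $21$, whose shifts give $231$ and $312$, and each of these avoids $21$ on $S$. So the outcome depends on the order of the shifts. Moreover, $321$ is symmetric while $231$ and $312$ are not. Hence no map onto the $21$-avoiding fillings of $S$ can both preserve row and column sums and commute with reflection.

In this example one placement avoids $12$ and two avoid $21$. The \emph{skew shape conjecture}, stated by Jel\'{\i}nek and Karpilovskij [12] in the mirror-image convention, asserts that on every skew board at least as many full rook placements avoid $k\ldots1$ as avoid $1\ldots k$. They record it as known for $k\le2$, and prove it for boards that do not contain the one above. We know of no earlier proof of the general case. It follows quickly from the theory of determinantal ideals, although the argument does not give an explicit injection.

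\begin{theorem}\label{skew}
Fix $k\ge1$, a skew board $S$, and row and column sums. Among the fillings of $S$ with these sums, at least as many avoid $k\ldots1$ as avoid $1\ldots k$.
\end{theorem}

\begin{proof}
Enclose $S$ in a rectangle, and take a variable $x_{ij}$ for each square of the rectangle. Let $\mathcal A$ be the quotient of $\mathbb Q[x_{ij}]$ by the ideal generated by the $k\times k$ minors of the matrix $(x_{ij})$. For a filling $P$, put $x^P=\prod x_{ij}^{P(i,j)}$. The minors form a Gr\"obner basis for any term order that selects their main diagonals (Narasimhan [14], Sturmfels [15]; see [5]). Equivalently, the monomials $x^P$, for the fillings $P$ of the rectangle that avoid $1\ldots k$, form a basis of $\mathcal A$.

Let $V\subseteq\mathcal A$ be spanned by the $x^P$ for the fillings $P$ of $S$ with the given sums. A filling that avoids $1\ldots k$ on $S$ also avoids it on the rectangle. So the number of such fillings is at most $\dim V$.

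Now suppose $P$ contains an occurrence of $k\ldots1$ on $S$. The $k^2$ squares in the rows and columns of the occurrence all lie in $S$, and $x^P$ is divisible by the antidiagonal term of the corresponding minor. That minor vanishes in $\mathcal A$. So $x^P$ is a linear combination of monomials $x^Q$, where each $Q$ is a filling of $S$ with the same sums. By the rearrangement inequality, each such $Q$ satisfies
$$\sum_{i,j} ij\,Q(i,j)>\sum_{i,j} ij\,P(i,j).$$
There are only finitely many fillings with the given sums, so repeating this reduction shows that the fillings avoiding $k\ldots1$ span $V$. Their number is therefore at least $\dim V$.
\end{proof}

Write $\oplus$ for the direct sum of permutations. It is observed in [12] that the conjecture implies the first statement below. The second follows by applying the first to one layer at a time.

\begin{corollary}
For all permutations $\pi$ and $\tau$, possibly empty, and all $n$ and $k$,
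$$|S_n(\pi\oplus1\ldots k\oplus\tau)|\le|S_n(\pi\oplus k\ldots1\oplus\tau)|.$$
In particular, if $\tau$ has length $\ell$ and is a direct sum of decreasing permutations, then $|S_n(\tau)|\ge|S_n(1\ldots\ell)|$ for every $n$.
\end{corollary}

The last inequality was proved at the level of exponential growth rates by B\'ona [3].

\vspace{.35in}
\centerline{\textbf{References}}
\vspace{.15in}
\footnotesize
\noindent1. J. Backelin, J. West, G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. Appl. Math.} \textbf{38} (2007), 133--148.\\[5pt]
2. J. Bloom, D. Saracino, Modified growth diagrams, permutation pivots, and the BWX map $\phi^*$, \emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 1280--1298; arXiv:1103.0319.\\[5pt]
3. M. B\'ona, The limit of a Stanley-Wilf sequence is not always rational, and layered patterns beat monotone patterns, \emph{J. Combin. Theory Ser. A} \textbf{110} (2005), 223--235.\\[5pt]
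4. M. Bousquet-M\'elou, E. Steingr\'{\i}msson, Decreasing subsequences in permutations and Wilf equivalence for involutions, \emph{J. Algebraic Combin.} \textbf{22} (2005), 383--409.\\[5pt]
5. W. Bruns, A. Conca, Gr\"obner bases and determinantal ideals, arXiv:math/0302058.\\[5pt]
6. A. de Mier, $k$-noncrossing and $k$-nonnesting graphs and fillings of Ferrers diagrams, \emph{Combinatorica} \textbf{27} (2007), 699--720.\\[5pt]
7. A. Dobner, An RSK correspondence for cylindric tableaux, arXiv:2603.09119 (2026).\\[5pt]
8. S. Elizalde, Cylindric growth diagrams, walks in simplices, and exclusion processes, arXiv:2507.01097 (2025).\\[5pt]
9. S. Fomin, Schensted algorithms for dual graded graphs, \emph{J. Algebraic Combin.} \textbf{4} (1995), 5--45.\\[5pt]
10. W. Fulton, \emph{Young Tableaux}, Cambridge Univ. Press, Cambridge, 1997.\\[5pt]
11. C. Greene, An extension of Schensted's theorem, \emph{Adv. Math.} \textbf{14} (1974), 254--265.\\[5pt]
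12. V. Jel\'{\i}nek, M. Karpilovskij, Fillings of skew shapes avoiding diagonal patterns, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{22}:2 (2021), \#8.\\[5pt]
13. C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. Appl. Math.} \textbf{37} (2006), 404--431.\\[5pt]
14. H. Narasimhan, The irreducibility of ladder determinantal varieties, \emph{J. Algebra} \textbf{102} (1986), 162--185.\\[5pt]
15. B. Sturmfels, Gr\"obner bases and Stanley decompositions of determinantal rings, \emph{Math. Z.} \textbf{205} (1990), 137--144.

\end{document}
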